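\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem{conj}{Conjecture}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{On the periodic orbits inside Lyapunov stable homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closing lemmas produce periodic orbits near a subset of a homoclinic class, but do not say whether these orbits belong to the class. We solve this problem for the minimal subsets of Lyapunov stable homoclinic classes of $C^1$-generic diffeomorphisms, in any dimension and with no assumption of domination or isolation: each minimal subset is a Hausdorff limit of periodic orbits contained in the class. In these classes, Bonatti's conjecture on ergodic closing inside homoclinic classes therefore holds for every measure with uniquely ergodic support.
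\end{abstract}

\section{Introduction}

The recurrent dynamics of a $C^1$-generic diffeomorphism is approximated by periodic orbits. This holds for ergodic measures by Ma\~n\'e's ergodic closing lemma~\cite{mane}, and for chain transitive sets by Crovisier's theorem~\cite{c1}. However, a homoclinic class may be accumulated by infinitely many other classes, and the periodic orbits given by these results may all lie outside it.

Let $M$ be a closed Riemannian manifold of dimension $d$, and let $f\in\diff^1(M)$. The \emph{index} of a hyperbolic periodic orbit $Q$ is its stable dimension, and $Q_g$ is its continuation for $g$ close to $f$. The \emph{homoclinic class} $H(Q)$ is the closure of the transverse intersections of $W^s(Q)$ and $W^u(Q)$. The \emph{chain recurrence class} $C(Q)$ is the set of points joined to $Q$, in both directions, by pseudo-orbits with arbitrarily small jumps. Generically these two sets coincide~\cite{bc}. A class is \emph{Lyapunov stable} if it has a basis of forward invariant neighborhoods. Generically, the Lyapunov stable classes are the quasi-attractors~\cite{bc}. They need not be isolated~\cite{bly}.

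\begin{conj}[Bonatti~\cite{b}, see also~\cite{abc}]\label{conj}
For $C^1$-generic $f$, every ergodic measure supported on a homoclinic class $H$ is a weak$*$ limit of measures carried by periodic orbits contained in $H$.
\end{conj}

The topological counterpart asks which invariant subsets of $H$ are Hausdorff limits of periodic orbits of $H$. The basic case is that of minimal sets, since every compact invariant set contains one.

Conjecture~\ref{conj} holds for isolated classes~\cite{abc}, and for hyperbolic measures whose stable and unstable bundles form a dominated splitting~\cite{c3}. Some non-hyperbolic measures with one-dimensional center are treated in~\cite{bz}. Far from homoclinic tangencies, the minimal subsets of Lyapunov stable classes were analyzed by J.~Yang~\cite{y}, and by Gan, Yang and Zheng~\cite{gyz} for flows. X.~Wang~\cite{wang} built periodic orbits that spend all but a bounded time near a given limit set, and applied them to Lyapunov stable aperiodic classes with a dominated splitting. To our knowledge, all earlier results that place the periodic orbits inside a non-isolated class use domination to control the size of invariant manifolds. Our main theorem needs no such hypothesis.

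\begin{theoa}
There is a residual set $\mathcal R\subset\diff^1(M)$ with the following property. If $f\in\mathcal R$ and $H$ is a Lyapunov stable homoclinic class of $f$, then every minimal set $K\subset H$ is the Hausdorff limit of a sequence of periodic orbits contained in $H$.
\end{theoa}

\begin{corb}
For $f$ and $H$ as in Theorem A, every non-empty compact invariant subset of $H$ supports a measure that is a limit of periodic measures of $H$. In particular, Conjecture~\ref{conj} holds for every measure on $H$ whose support is uniquely ergodic.
\end{corb}

Indeed, one applies Theorem A to a minimal subset and takes a limit of the periodic measures. We do not prove Conjecture~\ref{conj} in full. Lyapunov stability is used in an essential way, and when $K$ carries several invariant measures we cannot prescribe which one is approximated.

The proof follows the strategy of~\cite{wang}. One applies the connecting lemma at a point outside $K$ whose forward orbit stays near $K$. This gives orbits with an arbitrarily long passage near $K$ and a bounded remainder. One then uses Pliss points and Liao's selecting lemma to describe the tangent dynamics on $K$. Finally, Lyapunov stability forces a periodic orbit reached by an unstable manifold of the class to belong to the class.

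Without domination two difficulties appear. First, periodic orbits near $K$ have no stable manifolds of uniform size, so the intersection has to be created. Let us call a hyperbolic periodic orbit \emph{simple} if its eigenvalues are real and have pairwise distinct moduli.

\begin{prop}\label{capture}
Let $Q$ be a hyperbolic periodic orbit of $f\in\diff^1(M)$, and let $K\subset H(Q)$ be an infinite minimal set. Then one of the following holds.
\begin{enumerate}
\item $K$ is the Hausdorff limit of a sequence of pairwise homoclinically related periodic orbits of $f$.
\item For any neighborhoods $\cU$ of $f$ and $V$ of $K$, some $g\in\cU$ has a simple periodic orbit $O\subset V$ with $W^u(Q_g)\cap W^s(O)\neq\emptyset$.
\end{enumerate}
\end{prop}

Second, the index of $O$ may be smaller than all the indices in the class, by any amount. The intersection is then destroyed by generic perturbations, and the stabilization theorem of~\cite{bdk} only applies to an index difference of one. We show in Section~\ref{s.A} that this situation cannot occur in a generic Lyapunov stable class. Proposition~\ref{capture} is proved in Section~\ref{s.capture}.

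\section{Preliminary}

\subsection{Perturbation lemmas}

Fix a $C^1$ distance $d_1$ by means of finitely many charts. We begin with a form of Franks' lemma that records the size of the affine regions.

\begin{lem}\label{bump}
Given $f$, there is $C_0\geq1$ such that for every small $\vep>0$ there is $r>0$ with the following property. Let $d_1(h,f)\leq\vep$, and let $B(p_l,2\rho_l)$ be finitely many disjoint balls with $\rho_l<r$. For each $l$, take $b_l\in T_{h(p_l)}M$ and a linear map $B_l$ with $|b_l|\leq\vep\rho_l$ and $\|B_l-Dh(p_l)\|\leq\vep$. Then there is a diffeomorphism $g$, equal to $h$ outside the balls, such that $d_1(g,f)\leq C_0\vep$ and
\[
g(\exp_{p_l}u)=\exp_{h(p_l)}(b_l+B_lu)\qquad\text{for }|u|\leq\rho_l .
\]
\end{lem}

\begin{proof}
For small $r$, the oscillation of $Dh$ on each ball is $O(\vep)$. In exponential charts, the affine map then differs from $h$ by $O(\vep\rho_l)$, and its derivative by $O(\vep)$. Interpolate with a cutoff function whose derivative is $O(1/\rho_l)$.
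\end{proof}

We use Hayashi's connecting lemma~\cite{h} in the uniform version of~\cite{wen02}. The last sentence of the statement comes from~\cite{c1}.

\begin{theo}\label{connecting}
For any neighborhood $\cU$ of $f$, there are $N\geq1$, $\rho>1$, $r_0>0$ and a neighborhood $\cU_1$ of $f$ with the following property. Let $h\in\cU_1$, $z\in M$ and $r<r_0$. Assume that the sets $h^l(B(z,r))$, $0\leq l\leq N$, are disjoint, and call their union $\Delta$. Let $p,q\notin\Delta$ be such that a forward iterate of $p$ and a backward iterate of $q$ lie in $B(z,r/\rho)$. Then, for some $g\in\cU$ equal to $h$ outside $\Delta$, the point $q$ is on the forward orbit of $p$.

When $h=f$, after reducing the inner ball, the orbit from $p$ to $q$ can be taken in the union of $\Delta$ and the two given orbit segments.
\end{theo}

\begin{theo}[\cite{bgv}, Theorem 2.1]\label{real}
Given $\vep>0$, a dimension, and a bound on the norms of the maps and their inverses, every periodic linear cocycle of large enough period has an $\vep$-perturbation whose eigenvalues are real with pairwise distinct moduli.
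\end{theo}

We say that a hyperbolic periodic orbit $O$ of $g$ is \emph{robustly in} $C(Q_g)$ if $O_h\subset C(Q_h)$ for all $h$ close to $g$. The next statement is a direct consequence of~\cite[Theorem 2]{bdk}.

\begin{theo}\label{stabilization}
Let $Q$ and $R$ be saddles of $g$ whose indices differ by one. Assume that $W^u(Q)\cap W^s(R)$ and $W^u(R)\cap W^s(Q)$ are non-empty and that $H(Q)$ is non-trivial. Then there are diffeomorphisms $h$ arbitrarily close to $g$ such that $R_h$ is robustly in $C(Q_h)$.
\end{theo}

\subsection{Pliss points and dominated splittings}

An invariant splitting $E\oplus F$ over a compact invariant set is \emph{dominated} if, for some $\ell\geq1$, one has $\|Df^\ell|_{E(x)}\|\,\|Df^{-\ell}|_{F(f^\ell x)}\|<1/2$ at every point. A dominated splitting over an orbit extends to its closure. Every compact invariant set has a finest dominated splitting, possibly trivial. We write $m(A)=\|A^{-1}\|^{-1}$.

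A point $x$ is a \emph{$\lambda$-$E$-Pliss point} of a diffeomorphism $\varphi$ if $\prod_{s=0}^{q-1}\|D\varphi|_{E(\varphi^sx)}\|\leq\lambda^q$ for all $q\geq1$.

\begin{lem}[Liao's selecting lemma~\cite{liao,wen08}]\label{selecting}
Let $K$ be a compact invariant set of $\varphi$, with a non-trivial invariant splitting such that $\|D\varphi|_{E(x)}\|\,\|D\varphi^{-1}|_{F(\varphi x)}\|<\lambda^2<1$ on $K$. Assume that:
\begin{itemize}
\item some $b\in K$ satisfies $\prod_{s=0}^{q-1}\|D\varphi|_{E(\varphi^sb)}\|\geq1$ for all $q\geq1$;
\item for some $\lambda_0\in(\lambda,1)$, every non-empty compact invariant subset of $K$ contains a $\lambda_0$-$E$-Pliss point.
\end{itemize}
Then some sequence of pairwise homoclinically related periodic orbits converges to a subset of $K$.
\end{lem}

\begin{theo}[Selgrade~\cite{sel}, see also~\cite{sz}]\label{selgrade}
Consider a continuous invertible linear cocycle over a minimal homeomorphism of a compact metric space. If a non-empty proper compact subset of the projective bundle is mapped into its own interior, then the cocycle has a non-trivial dominated splitting.
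\end{theo}

The references treat flows; the statement above follows by suspension.

\subsection{Generic properties}

Fix a countable basis of open sets of $M$ that is closed under finite unions and contains $M$.

\begin{theo}\label{generic}
There is a residual set $\mathcal R$ such that all periodic orbits of any $f\in\mathcal R$ are hyperbolic, and each periodic orbit $Q$ satisfies the following.
\begin{enumerate}
\item $C(Q)=H(Q)$.
\item If $H(Q)$ is non-trivial, then $Q$ is homoclinically related to a simple periodic orbit.
\item If $W^u(Q)\subset C(Q)$, then $W^u(Q_g)\subset C(Q_g)$ for \emph{all} $g$ close to $f$.
\item Let $V$ be in the basis and let $0\leq i\leq d$. If $f$ is a limit of diffeomorphisms $g$ having a hyperbolic periodic orbit of index $i$, contained in $V$ and robustly in $C(Q_g)$, then $f$ has such an orbit.
\end{enumerate}
\end{theo}

\begin{proof}
Hyperbolicity is the Kupka--Smale theorem. Item 1 is in~\cite{bc}, and item 2 is~\cite[Proposition 2.3]{abcdw}.

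All pairs $(f,Q)$ are covered by countably many continuous families $g\mapsto Q_g$, each defined on an open set. In each family, the condition $W^u(Q_g)\not\subset C(Q_g)$ is open, because compact parts of $W^u(Q_g)$ vary continuously and $C(Q_g)$ varies upper semicontinuously. The condition on $g$ in item 4 is also open. Removing the boundaries of these countably many open sets gives items 3 and 4. (For item 3, compare~\cite{po}.)
\end{proof}

\section{Reaching a periodic orbit implies containing it: proof of Theorem A}\label{s.A}

The main step is the following proposition.

\begin{prop}\label{index}
Let $\cU$ be an open set of diffeomorphisms with a continuous family $Q_g$ of simple saddles of index $a$. Assume that, for all $g\in\cU$, the class $H(Q_g)$ is non-trivial and $W^u(Q_g)\subset C(Q_g)$. Suppose that some $g\in\cU$ has a simple periodic orbit $O$ of index smaller than $a$ with $W^u(Q_g)\cap W^s(O)\neq\emptyset$. Then there are diffeomorphisms $h$ arbitrarily close to $g$ having a periodic orbit of index $a-1$ robustly in $C(Q_h)$.
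\end{prop}

We omit the subscripts of continuations when no confusion is possible. Since $O$ is not a source, we have $2\leq a\leq d-1$. Along $Q$ and along $O$, order the eigenvalues by increasing modulus and group them into a splitting $E^1\oplus E^2\oplus E^3$ with dimensions $a-1$, $1$ and $d-a$. Let $W^{uu}(O)$ be the strong unstable manifold tangent to $E^3$. An \emph{entry} is an orbit in $W^u(Q)\cap W^s(O)$. A \emph{strong exit} is an orbit in $W^{uu}(O)\cap W^s(Q)$.

\subsection{Affine transitions}\label{ss.affine}

Suppose that an entry, and possibly a strong exit, are given. We put them in an affine form by arbitrarily small perturbations, as in~\cite{abcdw,bd}.

First linearize the dynamics near $Q$ and $O$. The local invariant manifolds, including the strong unstable one, move only slightly. Each connection is therefore restored by a small perturbation at one of its points.

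Next, perturb the derivative at one point of each connection. We arrange that the images of $E^3$ and $E^2\oplus E^3$, coming from the initial periodic orbit, are transverse respectively to $E^1\oplus E^2$ and $E^1$, coming from the final one. These four bundles determine an invariant splitting along the connection. By domination, it converges at both ends to the splittings of the periodic orbits. Small changes of the derivative at two remote points of the connection make the splittings agree exactly. Finally, shrink the linearizing neighborhoods and make each transition affine near the connection.

We obtain points $q\in Q$ and $o\in O$, and two cubes $[-1,1]^d$ centered at them, with coordinates $(x,y,z)\in\RR^{a-1}\times\RR\times\RR^{d-a}$ and the maximum norm. On these cubes the return maps are diagonal linear maps $A=(A_1,\alpha,A_3)$ and $B=(B_1,\beta,B_3)$, with
\[
\|A_1\|<|\alpha|<1<m(A_3),\qquad \max(1,\|B_1\|)<|\beta|<m(B_3).
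\]
An orbit segment of $A$ or $B$ whose two ends are in the cube stays in the cube.

The entry passes through a point $e=(0,0,z_0)$ in the cube at $q$. Near $e$, an iterate of the diffeomorphism has the form
\[
T(x,y,z)=\big(x_0+T_1x,\ \tau y,\ T_3(z-z_0)\big),\qquad B_1^nx_0\to0,
\]
with values in the cube at $o$. A strong exit passes through a point $(0,0,z_1)$ in the cube at $o$. Near this point, an iterate has the form
\[
T'(x,y,z)=\big(x_1+T_1'x,\ y_1+\tau'y,\ T_3'(z-z_1)\big),
\]
with values in the cube at $q$. We fix $\nu>0$ such that these formulas hold on the $\nu$-neighborhoods of the two points, and such that these neighborhoods and their images are interior to the cubes.

\subsection{Existence of a strong exit}

\begin{lem}\label{exit}
Under the assumptions of Proposition~\ref{index}, an arbitrarily small perturbation of $g$ has both an entry and a strong exit.
\end{lem}

\begin{proof}
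Put the entry in affine form, and still call the diffeomorphism $g$. Let $\Gamma$ be the union of $Q$, $O$ and the entry. The manifold $W^u(Q)$ contains a disc $\{(x_0,0,z):z\text{ small}\}$. The iterates of this disc by $B$ accumulate on the local strong unstable manifold of $o$. Choose a point $w\neq o$ in the latter. Then $w\in\overline{W^u(Q)}$, and the orbit of $w$ is disjoint from $\Gamma$.

\emph{Orbit segments compatible with the entry.} Fix a large $k$, and take $l$ with $d(g^{-l}(e),Q)<1/k$. Choose a small ball $U_k$ around $e$, whose closure meets $\Gamma$ only at $e$, such that for all $h$ close enough to $g$:
\begin{itemize}
\item $h^{-l}(U_k)$ lies in the $1/k$-neighborhood of $Q$;
\item the points close enough to $w$ do not visit $U_k$ at times $0,\dots,l$.
\end{itemize}
Take $h\in\mathcal R\cap\cU$ very close to $g$. Then $W^u(Q_h)$ passes close to $w$, and
\[
W^u(Q_h)\subset C(Q_h)=H(Q_h)\subset\overline{W^s(Q_h)} .
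\]
Hence the forward orbit of some point $w_k$ close to $w$ enters the $1/k$-neighborhood of $Q$. Stop this orbit the first time it does so. By the two properties above, the resulting segment avoids $U_k$.

If $h$ is close enough to $g$, a small perturbation inside $U_k$ restores an entry close to the original one, without changing the segment. We obtain diffeomorphisms $g_k\to g$, each with an entry whose closure tends to $\Gamma$, and with an orbit segment going from $w_k\to w$ to a point tending to $Q$.

Fix a small closed isolating neighborhood of $Q$ that does not contain $w$. Let $w_k'$ be the first point of the last stay of the segment in this neighborhood. The length of this stay tends to infinity. Along a subsequence, $w_k'$ therefore converges to a point $w'\in W^s(Q)\setminus Q$, and $w'\notin\Gamma$. If $w'$ is on the orbit of $w$, then $g$ already has a strong exit. Assume it is not.

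\emph{The connecting process.} Let $\cV$ be a neighborhood of $g$. Apply Theorem~\ref{connecting} to $\cV$ to get $N'$ and $\cV_1$. Apply it to $\cV_1$ to get $N$ and $\cV_2$. Choose small tubes $\Delta$ at $w$ and $\Delta'$ at $w'$, of respective lengths $N$ and $N'$. We can take them disjoint from each other and from $\Gamma$, from the backward orbit of $g^{-1}(w)$, and from the forward orbit of $g^{N'+1}(w')$.

For large $k$ we have $g_k\in\cV_2$. Take $p$ on the local strong unstable manifold of $O$ for $g_k$, close to $g^{-1}(w)$. Take $p'$ on the local stable manifold of $Q$ for $g_k$, close to $g^{N'+1}(w')$. A perturbation in $\Delta$, which stays in $\cV_1$, puts $w_k'$ on the forward orbit of $p$. A second perturbation in $\Delta'$, which stays in $\cV$, puts $p'$ on the forward orbit of $p$. The entry, the backward orbit of $p$ and the forward orbit of $p'$ avoid both tubes. So the entry survives, and the orbit of $p$ is a strong exit.
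\end{proof}

\subsection{A cycle with an orbit of index $a-1$}

\begin{proof}[Proof of Proposition~\ref{index}]
By Lemma~\ref{exit} and Section~\ref{ss.affine}, we may assume that $g$ has an entry and a strong exit in affine form. For small $t$, a perturbation near an intermediate point of the entry replaces $T$ by $T_t=T+(0,t,0)$, and leaves $A$, $B$ and $T'$ unchanged. Its size tends to zero with $t$.

On the $\nu$-neighborhood of $(0,0,z_1)$, the map $\Phi=B^nT_tA^mT'$ is the product of three affine maps:
\begin{align*}
\Phi_1(x)&=B_1^n\big(x_0+T_1A_1^m(x_1+T_1'x)\big),\\
\Phi_2(y)&=\beta^n\big(t+\tau\alpha^m(y_1+\tau'y)\big),\\
\Phi_3(z)&=B_3^nT_3\big(A_3^mT_3'(z-z_1)-z_0\big).
\end{align*}
Let $m,n\to\infty$ in such a way that the slope $\lambda=\tau\tau'\alpha^m\beta^n$ of $\Phi_2$ satisfies $2\leq|\lambda|\leq2|\beta|$. Then $\|B_1\|^n\|A_1\|^m\to0$. Hence $\Phi_1$ contracts $D_1=\{|x|\leq\nu\}$ into itself, and $\Phi_3^{-1}$ contracts $D_3=\{|z-z_1|\leq\nu\}$ into itself. Call their fixed points $x_*$ and $z_*$.

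Fix $k$, independent of $m$ and $n$, so large that
\[
\xi=\frac{\lambda y_1}{\tau'(1-\beta^k-\lambda)}
\]
always satisfies $|\xi|<\nu$. Put $t=\beta^{k-n}\xi$. Then $t\to0$ and $\Phi_2(\xi)=\xi$.

Consider a point of $D_1\times\{\xi\}\times\Phi_3^{-1}(D_3)$. Its image by $A^mT'$ tends to $e$, and its image by $\Phi$ lies in the cube at $o$. So its orbit does follow the itinerary that defines $\Phi$. Consequently $(x_*,\xi,z_*)$ belongs to a hyperbolic periodic orbit $R$ of index $a-1$, and
\[
D_1\times\{\xi\}\times\{z_*\}\subset W^s(R),\qquad \{x_*\}\times\{\xi\}\times D_3\subset W^u(R).
\]

The point $(x_*,\xi,z_1)\in W^u(R)$ is sent by $T'$ into $\{z=0\}\subset W^s(Q)$. On the other hand, applying $B^{n-k}T_t$ to the local unstable manifold of $q$ gives
\[
\{B_1^{n-k}x_0\}\times\{\xi\}\times D_3\subset W^u(Q),
\]
and this disc meets $W^s(R)$. Thus $Q$ and $R$ form a cycle with index difference one, and Theorem~\ref{stabilization} concludes the proof.
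\end{proof}

\subsection{The class contains periodic orbits near $K$}

\begin{proof}[End of the proof of Theorem A]
Let $f\in\mathcal R$. We may assume that $K$ is infinite, so that $H$ is non-trivial. Let $a$ be the smallest index of a periodic orbit in $H$. By Theorem~\ref{generic}, $H=C(Q)=H(Q)$ for a simple orbit $Q$ of index $a$. Lyapunov stability gives $W^u(Q)\subset H$.

By items 3 and 4 of Theorem~\ref{generic}, there is a neighborhood $\cU$ of $f$ that satisfies the standing assumptions of Proposition~\ref{index}, and in which no $g$ has an orbit of index $a-1$ robustly in $C(Q_g)$.

Apply Proposition~\ref{capture}. In its first case, the periodic orbits lie in one homoclinic class. This class contains $K$, so it is $H$, and we are done.

In the second case, let $V$ be a neighborhood of $K$ in the basis, disjoint from $Q$. There are diffeomorphisms $g\in\cU$, arbitrarily close to $f$, with a simple periodic orbit $O\subset V$ whose stable manifold meets $W^u(Q_g)$. By Proposition~\ref{index}, the index of $O$ is at least $a$. A small perturbation therefore makes the intersection transverse. Then, for all nearby $h$,
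\[
O_h\subset\overline{W^u(Q_h)}\subset C(Q_h).
\]
There are only finitely many indices, so item 4 of Theorem~\ref{generic} gives a periodic orbit of $f$ in $V\cap H$. As $V$ shrinks, these orbits converge to $K$, because $K$ is minimal.
\end{proof}

\section{Connecting an unstable manifold to a periodic orbit: proof of Proposition~\ref{capture}}\label{s.capture}

Throughout this section we assume that the first conclusion of Proposition~\ref{capture} fails. Put $\Lambda=2\max(\|Df\|,\|Df^{-1}\|)$. All the numbers $\vep$ below are smaller than $1/\Lambda$.

\subsection{Steering tangent vectors over $K$}

We first note that no $y\in K$ is a $\frac12$-$TM$-Pliss point of an iterate $f^{-\ell}$. Otherwise $f^{-q\ell}$ would contract a fixed ball around $y$ by a factor $(2/3)^q$, for all $q\geq 1$. Since $y$ is recurrent for $f^{-\ell}$, one of these maps would send the ball into itself. Its fixed point would belong to $K$, which is impossible.

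Let $E_1\oplus\dots\oplus E_k$ be the finest dominated splitting over $K$. Let $F=E_{j+1}\oplus\dots\oplus E_k$ be the largest uniformly expanded sum of this form, possibly $\{0\}$. By the previous paragraph, $j\geq1$. Put
\[
E=E_1\oplus\dots\oplus E_j,\qquad G=E_j .
\]
The next lemma uses the selecting lemma in the manner of~\cite{c3,wang}.

\begin{lem}\label{weak}
There is $c>0$ such that, for every large $\ell$, there is $C>0$ with
\[
\prod_{s=0}^{q-1}m\big(Df^\ell|_{G(f^{s\ell}y)}\big)\leq C\,(2/c)^q\qquad\text{for all }y\in K,\ q\geq1.
\]
\end{lem}

\begin{proof}
Put $F'=G\oplus F$. We claim that $K$ contains no $\frac12$-$F'$-Pliss point of $f^{-\ell}$. For $j=1$ this was shown above.

Suppose that $j>1$ and that $y$ is such a point. The set $K$ is the union of the finitely many $f$-iterates of the $f^\ell$-minimal set $K'$ containing $y$. The bundle $F'$ is not uniformly expanded over $K$, hence not over $K'$. By compactness, this gives the first hypothesis of Lemma~\ref{selecting} for $f^{-\ell}$ and $F'$ on $K'$. For large $\ell$ the domination constant satisfies $\lambda<1/2$, and the second hypothesis holds by minimality. The lemma then gives the first conclusion of Proposition~\ref{capture}. This contradiction proves the claim.

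By compactness, each $y\in K$ has a uniformly bounded $q\geq 1$ with
\[
\prod_{s<q}\|Df^{-\ell}|_{F'(f^{-s\ell}y)}\|>2^{-q}.
\]
Concatenating these intervals gives $\prod_{s<q}m(Df^\ell|_{F'(f^{s\ell}y)})\leq C2^q$ for all $y$ and $q$. Finally, $F$ dominates $G$ and their angle is bounded below. So $m(Df^\ell|_{F'})\geq c\,m(Df^\ell|_G)$ for large $\ell$, with $c$ independent of $\ell$.
\end{proof}

An \emph{$\vep$-chain} over $y\in K$ is a sequence of non-zero vectors $v_t\in T_{f^ty}M$ such that $|v_{t+1}-Df\,v_t|\leq\vep|v_t|$. Consecutive norms in a chain differ by a factor at most $\Lambda$. The use of such chains to exchange directions in the absence of domination goes back to Ma\~n\'e~\cite{mane}.

\begin{lem}\label{direction}
For each $\vep>0$ there is $L_1$ with the following property. For any $y\in K$, any non-zero $v\in E(y)$ and any line $\Xi\subset G(f^{L_1}y)$, some $\vep$-chain starts at $v$ and ends in $\Xi$.
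\end{lem}

\begin{proof}
One jump gives the vector a $G$-component of definite relative size. By domination, after a bounded time its angle with $G$ is so small that a second jump puts it in $G$. So we may assume that $v\in G(y)$.

Let $R_t$ be the subset of the projective space $\mathbb PG(f^ty)$ reached from $v$ by $\vep$-chains in $G$. For a uniform $\vep'>0$, the set $R_{t+1}$ contains the $\vep'$-neighborhood of $Df(R_t)$. If $R_t$ is the whole projective space, then so are the following sets. Suppose, for a contradiction, that for arbitrarily large $T$ there is a pair $(y,v)$ for which $R_{2T}$ is a proper subset.

Let $\Omega$ be the set of families $\omega=(y,(C_t,D_t)_{t\in\mathbb Z})$, where $y\in K$ and $C_t,D_t$ are non-empty compact sets such that
\[
C_t\cup D_t=\mathbb PG(f^ty),\qquad d\big(Df(C_t),D_{t+1}\big)\geq\vep' .
\]
It is compact for the product of the Hausdorff topologies, and it is invariant by the shift. It is non-empty: take limits, as $T\to\infty$, of the closures of $R_{T+t}$ and of its complement.

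Lift $Df|_G$ to a minimal subset of $\Omega$. The proper compact set $\{(\omega,\Xi):\Xi\in C_0\}$ is mapped into the complement of the compact set $\{(\omega,\Xi):\Xi\in D_0\}$, hence into its own interior. By Theorem~\ref{selgrade}, $G$ has a non-trivial dominated splitting over some orbit of $K$, and therefore over $K$. This contradicts the choice of the finest splitting.
\end{proof}

\begin{lem}\label{steer}
For each $\vep>0$ there is $L$ with the following property. For any $L'\geq L$, any $y\in K$, any non-zero $v\in E(y)$ and any line $\Xi\subset G(f^{L'}y)$, some $\vep$-chain starts at $v$ and ends at a vector $v_{L'}\in\Xi$ with $|v_{L'}|\leq|v|/4$.
\end{lem}

\begin{proof}
Take $L_1$ for $\vep/2$, and put $\kappa=\vep/(2\Lambda)$. Multiplying the $t$-th vector of an $\vep/2$-chain by $(1-\kappa)^t$ gives an $\vep$-chain. Fix $\ell>L_1$ so large that Lemma~\ref{weak} applies and
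\[
2c^{-1}\Lambda^{2L_1}(1-\kappa)^\ell<1/2 .
\]

We build an $\vep/2$-chain. Use the first $L_1$ steps to reach a least expanded direction of $Df^\ell|_G$. Then proceed by blocks of length $\ell$. In each block, follow $Df$ for $\ell-L_1$ steps, and use the last $L_1$ steps to reach a least expanded direction for the next block. A block multiplies the norm by at most $\Lambda^{2L_1}m(Df^\ell|_G)$. Keep a final interval, of length between $L_1$ and $L_1+\ell$, to reach $\Xi$.

After multiplication by $(1-\kappa)^t$, Lemma~\ref{weak} gives $|v_{L'}|\leq C'2^{-q}|v|$. Here $q$ is the number of blocks, and $C'$ does not depend on $L'$. The lemma follows for large $L'$.
\end{proof}

\subsection{Approaching a set without touching it}

The next lemma is a variant of the linear algebra behind Pugh's closing lemma~\cite{pugh}, in the spirit of Mai's proof~\cite{mai}. Here the target set must itself be avoided.

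\begin{lem}\label{approach}
Let $Z$ be a finite-dimensional vector space with norms $|\cdot|_t$ and associated distances $d_t$, for $t\leq0$. Let $\Sigma\subset Z\setminus\{0\}$ be non-empty and closed in $Z$. For any $\vep\in(0,1)$ and $\theta>0$, there is a sequence $(u_t)_{-N\leq t\leq0}$ in $Z\setminus\Sigma$ with
\[
u_{-N}=0,\qquad |u_{t+1}-u_t|_t\leq\vep\,d_t(u_t,\Sigma),\qquad d_0(u_0,\Sigma)<\theta .
\]
\end{lem}

\begin{proof}
Call \emph{path} any sequence that satisfies the middle inequality. A path that starts outside $\Sigma$ stays outside $\Sigma$.

We build a complete flag $\{0\}=P_0\subset P_1\subset\dots\subset Z$. Given $P=P_{k-1}$, endow $Z/P$ with the quotient norms. Let $\kappa_t$ be the minimum of $|\cdot|_t$ on the unit sphere of $|\cdot|_0$ in $Z/P$. It is attained at the class of a vector $z_t\in Z$, which we choose with $|z_t|_t=\kappa_t$. Let $e_k$ represent a limit point of these classes as $t\to-\infty$, and put $P_k=P+\RR e_k$. For every $u\in Z$,
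\begin{equation}\label{clear}
d_t(u,\Sigma)\geq\kappa_t\,d_0(u+P,\Sigma).
\end{equation}

\emph{Claim. Suppose that $X=a+[0,\sigma]e_k+P_{k-1}$ is at $d_0$-distance $\eta>0$ from $\Sigma$, where $\sigma\in\RR$. Let $b\in a+\sigma e_k+P_{k-1}$, $\zeta>0$ and $T\geq1$. Then some path goes from $a$ to a point within $d_0$-distance $\zeta$ of $b$, with all its jumps before time $-T$.}

We argue by induction on $k$, and may assume that $\zeta<\eta/2$. Choose $m\geq1$ with $|\sigma|/m\leq\vep\eta/2$. Choose times $t_1<\dots<t_m<-T$ at which the class of $z_t$ is very close to that of $e_k$, and put $J_r=(\sigma/m)z_{t_r}$. We can arrange that every partial sum $J_1+\dots+J_r$ is within $\zeta/2$ of $(r\sigma/m)e_k+P_{k-1}$. In particular, $a+\sum_rJ_r$ is within $\zeta/2$ of $b+p$ for some $p\in P_{k-1}$.

By induction, a path goes from $a$ to a point within $\zeta/2$ of $a-p$, with all its jumps before time $t_1$. (For $k=1$ we have $p=0$, and no jump is needed.) From there, make the jump $J_r$ at time $t_r$. The current point stays within $\zeta$ of $X$. By \eqref{clear}, its $d_{t_r}$-distance to $\Sigma$ is at least $\kappa_{t_r}\eta/2$, while $|J_r|_{t_r}\leq\vep\kappa_{t_r}\eta/2$. So this is a path, and it ends within $\zeta$ of $b$. The claim is proved.

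Let $k$ be the first index with $d_0(P_k,\Sigma)=0$. The continuous function $\psi(\sigma)=d_0(\sigma e_k+P_{k-1},\Sigma)$ is positive at $0$ and has infimum $0$. So there is $\sigma$ such that $\psi(\sigma)<\theta$ and $\psi>0$ on the segment between $0$ and $\sigma$. Choose $b\in\sigma e_k+P_{k-1}$ with $d_0(b,\Sigma)<\theta$, and apply the claim with $a=0$.
\end{proof}

\begin{lem}\label{path}
Let $y\in K$, and let $S\subset T_yM\setminus\{0\}$ be non-empty. Put $S_t=Df^t(S)$, and assume that $S_t\cup\{0\}$ is $1$-separated for every $t\leq0$. For any $\vep>0$ and $\theta\in(0,1/2)$, there are vectors $w_t\in T_{f^ty}M\setminus S_t$, $-N\leq t\leq0$, such that
\[
w_{-N}=0,\qquad |w_{t+1}-Df\,w_t|\leq\vep\,d(w_t,S_t),\qquad w_0=s+v,
\]
where $s\in S$, $v\in G(y)$ and $0<|v|\leq\theta$.
\end{lem}

\begin{proof}
It is enough to obtain $v\in E(y)$. Indeed, we can apply that weaker statement at $f^{-L}(y)$, with $\theta\Lambda^{-L}$ in place of $\theta$. We then continue with $s_t+v_t$, where $s_t\in S_t$ follows $Df$ and $v_t$ is a chain given by Lemma~\ref{steer}. During these steps $|v_t|\leq\theta$, so $d(s_t+v_t,S_t)=|v_t|$.

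Transport all vectors to $T_yM$, and use the norms $|u|_t=|Df^tu|$. It suffices to have jumps of $|\cdot|_t$-norm at most $(\vep/\Lambda)\,d_t(\cdot,S)$. Let $\pi$ be the projection onto $E$ along $F$. It is bounded by a constant $C$ in all these norms. For $p\in F$ we have $|p|_t\to0$ as $t\to-\infty$, so $S\cap F=\emptyset$. Let $\Sigma$ be the closure of $\pi(S)$.

If $0\in\Sigma$, choose $s\in S$ with $|\pi s|\leq\theta$, and put $u_t=0$. Otherwise apply Lemma~\ref{approach} in $E$, with constant $\vep/(C\Lambda)$, and choose $s\in S$ with $|u_0-\pi s|<\theta$. In both cases $v=u_0-\pi s$ is a non-zero vector of $E$.

Put $p=s-\pi s\in F$. Jump from $0$ to $p$ at a time $t$ that precedes all the jumps of $(u_t)$, and is so remote that $|p|_t\leq\vep/\Lambda$. This is allowed because $d_t(0,S)\geq1$. Then follow $u_t+p$. This is allowed because $d_t(u_t+p,S)\geq C^{-1}d_t(u_t,\Sigma)$. The final point is $s+v$.
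\end{proof}

\subsection{Choice of the orbit segments}

Fix a compact, backward invariant local unstable manifold $W^u_{loc}(Q)$. It is disjoint from $K$. The next lemma adapts the construction of~\cite{wang}, where the connecting lemma is applied away from the limit set.

\begin{lem}\label{segment}
For every large $n$ there are a diffeomorphism $h$ with $d_1(h,f)<1/n$, an $h$-orbit segment $x_0,\dots,x_J$ of distinct points with $x_0\in W^u_{loc}(Q)$, and an integer $T\geq n$, with the following properties. Here $\delta$ is the smallest distance between two points of the segment.
\begin{itemize}
\item[(a)] $h=f$ outside the $1/n$-neighborhood of $K$, and $d(x_t,K)\leq1/n$ for $T-n\leq t\leq J$.
\item[(b)] $\delta<1/n$, and $\delta$ is attained by a pair containing $x_J$.
\item[(c)] $d(x_s,x_t)\geq n\delta$ whenever $s<T$ and $t\neq s$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N$ be given by Theorem~\ref{connecting} for the $1/n$-neighborhood of $f$. Let $V_1$ be the closed $1/n$-neighborhood of $K$. It is disjoint from $W^u_{loc}(Q)$ for large $n$. Choose a closed neighborhood $V_0\subset\operatorname{int}V_1$ of $K$ that contains no periodic orbit of period at most $N$.

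The class $H(Q)$ has a dense forward orbit. This orbit contains segments $\gamma_k\subset V_0$ whose first point has its preimage outside $V_0$, and whose last point $q_k$ tends to $K$. We may assume that the first points converge to some $z\in H(Q)\setminus K$. The lengths of the $\gamma_k$ then tend to infinity, and the forward orbit of $z$ lies in $V_0$. So we can fix a tube $\Delta$ at $z$, as in Theorem~\ref{connecting}, with closure in $V_1\setminus K$.

Since $z\in\overline{W^u(Q)}$, some $x_0\in W^u_{loc}(Q)$ has an iterate $f^m(x_0)$ in the inner ball. Put $X=\{x_0,\dots,f^m(x_0)\}\setminus V_1$. This finite set contains $x_0$ and does not depend on $k$.

For large $k$, a perturbation $h_k$ supported in $\Delta$ joins $x_0$ to $q_k$ by an orbit contained in $X\cup V_1$. Before reaching $q_k$, this orbit visits $X$ at most $\#X$ times. After $q_k$, it stays in $V_1$ for a time that tends to infinity. Consider the first gap after a visit to $X$ whose length is unbounded in $k$. Along a subsequence, we get a fixed time $T'$ such that the $h_k$-orbit $(x_t)$ satisfies
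\[
x_{T'}\in X,\qquad x_t\in V_1\ \text{ for }T'<t\leq T'+\ell_k,\qquad\ell_k\to\infty .
\]

If $0\leq s<t\leq\ell_k$, then $h_k^{T'-s}$ sends $x_s$ into $X$ and $x_t$ into $V_1$. Hence
\[
d(x_s,x_t)\geq\Lambda^{-|T'-s|}\,d(X,V_1).
\]
Put $T=T'+n+1$. The points $x_0,\dots,x_{\ell_k}$ are distinct. Those with index less than $T$ are separated from all the others by a constant independent of $k$. On the other hand, the smallest distance between two of these points tends to zero. Take $k$ large, and stop the segment at the later point of a closest pair.
\end{proof}

\subsection{The closing process}\label{ss.closing}

Fix a small $\vep>0$. Take $L$ from Lemma~\ref{steer}, and put
\[
C_1=2(2\Lambda)^{2L},\qquad \theta=\frac{\vep}{5C_1\Lambda}.
\]
We use the segments of Lemma~\ref{segment} and let $n\to\infty$, omitting $n$ from the notation. Tangent spaces at nearby points are identified by parallel transport. Along a subsequence, $x_J\to y\in K$.

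\paragraph{The limit configuration.}
For fixed $t\leq0$, consider the points $x_s$ with $s<J+t$ in the exponential chart at $x_{J+t}$, rescaled by $1/\delta$. By (c), those in a bounded region have index at least $T\geq n$, so their first backward iterates belong to the segment. The rescaled maps $h$ converge locally uniformly to $Df$.

Pass to a subsequence along which the rescaled sets converge for $t=0$, and call the limit $S$. For every $t\leq0$, the rescaled sets then converge to $S_t=Df^t(S)$. By the definition of $\delta$, each $S_t\cup\{0\}$ is $1$-separated and $0\notin S$. By (b), $S\neq\emptyset$.

Apply Lemma~\ref{path} with $\vep/5$ and $\theta$, and put
\[
x'_{J+t}=\exp_{x_{J+t}}(\delta w_t),\qquad -N\leq t\leq0 .
\]
Write $w_0=s+v$ as in that lemma, and let $x_i$ be the point whose rescaled position converges to $s$. Then $i\geq T$. Also $J-i\to\infty$, because $y$ is not periodic. We have $x_J'=\exp_{x_i}(u)$ with $u/\delta\to v$.

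\paragraph{The first perturbation.}
We apply Lemma~\ref{bump} to $h$, keeping the linear parts $Dh$, with the following data.
\begin{itemize}
\item At $x'_{J+t}$, for $-N\leq t<0$: the radius $\rho=\delta\,d(w_t,S_t)/4$, and the translation that sends this point to $x'_{J+t+1}$.
\item At $x_i$: the radius $\rho=\delta/4$, and the translation $-Dh(x_i)u$.
\end{itemize}
For large $n$, each translation has norm at most $\vep\rho$. The balls of radius $2\rho$ are disjoint, since they shrink to the distinct points $f^t(y)$, $-N\leq t\leq 0$. They contain no $x_s$ with $s<J-N$, except $x_i$ at the center of the last ball.

We obtain $g_1$ with $d_1(g_1,f)\leq C_0\vep$ and $g_1(x_J')=x_{i+1}$. It has the periodic orbit
\[
O=(o_0,\dots,o_{\tau-1})=(x_{i+1},\dots,x_{J-N},x'_{J-N+1},\dots,x'_J),\qquad\tau=J-i .
\]
The points $x_0,\dots,x_i$ still form an orbit segment, and
\[
g_1(x_i)=\exp_{o_0}(v_0),\qquad v_0=-Dh(x_i)u .
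\]
Thus $|v_0|\leq\Lambda\theta\delta$, and the direction of $v_0$ tends to a line of $G(f(y))$.

The orbit $O$ lies in a neighborhood of $K$ that shrinks to $K$. Along $O$, the difference between $Dg_1$ and $Df$ tends to zero uniformly. Finally, put $Y=O\cup\{x_0,\dots,x_i\}$. Since $w_t\notin S_t$, the points of $Y$ are $c'\delta$-separated, for some $c'>0$ independent of $n$.

\subsection{Making $v_0$ a stable vector: end of the proof}

Cut $[0,\tau]$ into blocks of length between $L$ and $2L$. At each cutting time, choose a line that is uniformly close, as $n\to\infty$, to a line of $G$ at a nearest point of $K$. At times $0$ and $\tau$, choose $\RR v_0$.

The blocks have bounded length, so each is uniformly close to an orbit segment of $K$, together with its derivatives. We can therefore transport the chains of Lemma~\ref{steer} to the blocks, with relative errors that tend to zero. For large $n$, this gives non-zero vectors $v_t\in T_{o_t}M$ such that
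\[
|v_{t+1}-Dg_1\,v_t|\leq2\vep|v_t|,\qquad |v_t|\leq C_1\,2^{-t/(2L)}|v_0|,\qquad v_\tau=\lambda v_0,
\]
with $0<|\lambda|<1$.

We claim that
\begin{equation}\label{room}
d\big(o_t,Y\setminus\{o_t\}\big)>4|v_t|\qquad\text{for }0\leq t<\tau .
\end{equation}
Choose $t_1$, independent of $n$, such that $4|v_t|<c'\delta$ for $t\geq t_1$. This proves \eqref{room} for these times. For $t<t_1$, the point $o_t$ tends to $f^{t+1}(y)$, so it is far from the modified points $x'_{J-N+1},\dots,x'_J$. Its distance to the other points of $Y$ is at least $\delta$, and $4|v_t|\leq4C_1\Lambda\theta\delta<\delta$. This proves the claim.

Choose linear maps $B_t$ within $2\vep$ of $Dg_1(o_t)$ such that $B_tv_t=v_{t+1}$. They induce a periodic cocycle on the quotient spaces $T_{o_t}M/\RR v_t$. Since $\tau\to\infty$, Theorem~\ref{real} applies to this cocycle. We perturb it accordingly, and multiply one of its maps by a number close to $1$, without changing $B_t$ on $\RR v_t$. We then have $\|B_t-Dg_1(o_t)\|\leq4\vep$, and the product of the $B_t$ is hyperbolic, with real eigenvalues of pairwise distinct moduli.

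By \eqref{room}, the balls $B(o_t,2|v_t|)$ are disjoint and contain none of $x_0,\dots,x_i$. Apply Lemma~\ref{bump} to $g_1$ in these balls, with linear parts $B_t$ and no translation. We get $g$ with $d_1(g,f)\leq4C_0^2\vep$, for which $O$ is a simple periodic orbit and
\[
g^{i+1+k\tau}(x_0)=\exp_{o_0}(\lambda^kv_0)\qquad\text{for all }k\geq0 .
\]
Thus $x_0\in W^s(O)$. All the perturbations are supported close to $K$, so $x_0$ still belongs to $W^u(Q_g)$. For small $\vep$ and large $n$ we have $g\in\cU$ and $O\subset V$. This proves Proposition~\ref{capture}.\qed

\end{document}
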